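# A one-weight proof of the Davies estimate under Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of M. Zhu's Davies-type estimate for the heat kernel under Ricci flow. It uses one solution of the heat equation, one time-independent weight and one integration by parts. It gives better constants and applies to every family of metrics with $\partial_s g\le 2k(s)g$. An independent last section reproves Zhu's two Gaussian bounds without Moser iteration.

## 1. Introduction

Let $g(s)$ be a smooth family of Riemannian metrics on a connected $n$-manifold $M$, with distances $d_s$ and volume measures $\mu_s$. The heat kernel $H(y,t;x,l)$ is the minimal positive fundamental solution of $\partial_s u=\Delta_{g(s)}u$. By construction [5, Ch. 24], it is the increasing limit of the Dirichlet kernels $H_\Omega$ as smooth relatively compact domains $\Omega$ exhaust $M$. If $M$ is closed, take $\Omega=M$. For incomplete metrics we take this limit as the definition.

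Answering a question in [5], Zhu extended the double integral estimate of Davies [7] to Ricci flow.

**Zhu's theorem** [17, Theorem 1.2]. *Let $g(s)$, $0\le s<T<\infty$, be a complete Ricci flow with $\mathrm{Rc}\ge -K$, where $K\ge0$. For relatively compact open sets $U_1,U_2$ and $0\le l<t<T$,*

$$
\int_{U_1}\!\int_{U_2}H(y,t;x,l)\,d\mu_t(y)\,d\mu_l(x)\le
\exp\Big(C_0(n)KT-\frac{d_t(U_1,U_2)^2}{4e^{4KT}(t-l)}\Big)\sqrt{\mu_l(U_1)\,\mu_t(U_2)} .
$$

We prove a stronger statement.

**Theorem 1.** *Let $g(s)$, $l\le s\le t$, be a smooth family of metrics, not necessarily complete, with $\partial_s g\le 2k(s)g$ for a continuous real function $k$. Put*

$$
\kappa(s)=\int_s^t k(r)\,dr,\qquad \sigma=\int_l^t e^{2\kappa(s)}\,ds .
$$

*Then for nonempty relatively compact open sets $U_1,U_2$,*

$$
\int_{U_1}\!\int_{U_2}H(y,t;x,l)\,d\mu_t(y)\,d\mu_l(x)\le
\exp\Big(\frac n2\kappa(l)-\frac{d_t(U_1,U_2)^2}{4\sigma}\Big)\sqrt{\mu_l(U_1)\,\mu_t(U_2)} .
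\tag{1}
$$

Under Zhu's hypotheses $\partial_s g=-2\,\mathrm{Rc}\le 2Kg$, so we may take $k\equiv K$. Then $\kappa(l)\le KT$ and $\sigma\le e^{2KT}(t-l)$. Thus (1) gives Zhu's theorem with $C_0=n/2$ and with $e^{2KT}$ in place of $e^{4KT}$.

### Previous work

The only earlier proof of Zhu's theorem that I know is the original one. It splits the kernel at time $(l+t)/2$ by the semigroup law and identifies one factor with the kernel of the conjugate heat equation. It then proves a forward and a backward energy estimate, each with its own singular Gaussian weight, and recombines them.

Several related results use weighted estimates.

- Chau–Tam–Yu [4], Cao–Zhang [3] and Hallgren [10, Appendix] adapt Grigor'yan's method [9], with time-dependent weights, to obtain pointwise bounds under further hypotheses.
- Zhang [16] and Buzano–Yudowitz [1] use Davies's exponential weights for pointwise bounds. The latter work on closed manifolds, use the final-time distance, and rely on logarithmic Sobolev inequalities.
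- Lemm–Sigal–Zhang [13] prove non-autonomous $L^p$ estimates of Davies–Gaffney type. Their estimates require a second-order bound on the weight and hold for a restricted range of times.

### What is new

For a fixed metric, the argument with a single exponential weight goes back to Gaffney [8]; see also Coulhon–Sikora [6]. I claim no novelty for that device. The contribution here is that, with the weight frozen at the *final* time, it proves all of Zhu's theorem in the sharp form (1), and that most steps of the earlier proof become unnecessary.

| | Proof in [17] | Proof below |
|---|---|---|
| Equations | heat and conjugate heat | heat |
| Semigroup law and kernel duality | both used | neither used |
| Energy estimates | two | one |
| Weights | two, time-dependent and singular | one, independent of time |
| Endpoint values of the energy | singular limits | direct evaluation |

The choice of the final time matters. The arXiv version of [17] builds its weights from $d_0$ and uses $|\nabla d_0(\cdot,U_1)|_{g(s)}\le e^{KT}$. A lower Ricci bound does not imply this inequality: it fails on a shrinking round sphere, where $K=0$. The lower bound controls the gradient of a *later* distance function in an *earlier* metric, which is all we use.

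## 2. Proof of Theorem 1

Let $D=d_t(U_1,U_2)$ and $a=D/(2\sigma)$, and set

$$
\psi=e^{a\,d_t(\cdot,\,U_1)} .
$$

This function is locally Lipschitz and independent of $s$. It equals $1$ on $U_1$ and is at least $e^{aD}$ on $U_2$.

Integrating $\partial_sg\le 2kg$ gives $g(t)\le e^{2\kappa(s)}g(s)$, so $d_t\le e^{\kappa(s)}d_s$. Taking its trace bounds the derivative of the volume element. Hence

$$
|\nabla\psi|_{g(s)}\le a\,e^{\kappa(s)}\psi\quad\text{a.e.},\qquad
\partial_s\,d\mu_s\le nk(s)\,d\mu_s .
\tag{2}
$$

Take $f\in C_c^\infty(U_1)$ with $0\le f\le1$, and a smooth relatively compact domain $\Omega\supset U_1\cup U_2$. The function

$$
u(y,s)=\int H_\Omega(y,s;x,l)f(x)\,d\mu_l(x)
$$

solves the heat equation with $u(\cdot,l)=f$ and $u|_{\partial\Omega}=0$. It is smooth on $\overline\Omega\times[l,t]$. Put $E(s)=\int_\Omega\psi^2u^2\,d\mu_s$. Green's formula and (2) give

$$
\int_\Omega\psi^2u\,\Delta u\,d\mu_s
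=-\int_\Omega\langle\nabla(\psi^2u),\nabla u\rangle\,d\mu_s
=\int_\Omega\big(u^2|\nabla\psi|^2-|\nabla(\psi u)|^2\big)\,d\mu_s
\le a^2e^{2\kappa(s)}E(s).
$$

Therefore $E'\le(2a^2e^{2\kappa}+nk)E$. Since $E(l)\le\mu_l(U_1)$, we get

$$
E(t)\le e^{2a^2\sigma+n\kappa(l)}\mu_l(U_1).
$$

By Cauchy–Schwarz,

$$
\int_{U_2}u(\cdot,t)\,d\mu_t\le e^{-aD}\sqrt{E(t)\,\mu_t(U_2)}
\le e^{\frac n2\kappa(l)+a^2\sigma-aD}\sqrt{\mu_l(U_1)\,\mu_t(U_2)} .
$$

Here $a^2\sigma-aD=-D^2/(4\sigma)$. Let $\Omega\uparrow M$ and $f\uparrow\mathbf 1_{U_1}$. Monotone convergence gives (1). ∎

**Sharpness.** Suppose $g(s)=e^{-2\kappa(s)}g(t)$, as for the homothetic Ricci flow of an Einstein metric. Then

$$
\mu_l=e^{-n\kappa(l)}\mu_t,\qquad H(y,t;x,l)\,d\mu_l(x)=p_\sigma(x,y)\,d\mu_t(x),
$$

where $p$ is the heat kernel of the fixed metric $g(t)$. So (1) becomes exactly Davies's estimate at time $\sigma$. Equality holds when $M$ is closed and $U_1=U_2=M$. Distant unit balls in $\mathbb R^n$ show that $4\sigma$ cannot be decreased. Thus both constants in Theorem 1 are optimal for every function $k$.

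## 3. Supplement: the Gaussian bounds

The proof of the main theorem is complete, and nothing below is needed for it. Zhu applied his estimate to obtain Gaussian bounds [17, Theorems 1.3 and 1.4] of the kind first proved in [4]. That derivation uses mean value inequalities, obtained by Moser iteration, for both the heat equation and its conjugate. We show that these can also be avoided.

Write $V_s(x,r)=\mu_s(B_s(x,r))$. Below, $c$ denotes positive constants depending only on $n$, and $C$ denotes constants of the form $\exp(c\Lambda+ce^{cKT})$. Both may change from line to line.

**Theorem 2.** *Let $g(s)$, $0\le s<T<\infty$, be a complete Ricci flow with $\mathrm{Rc}\ge-K$, $K\ge 0$, and $\Lambda=\int_0^T\sup_M|\mathrm{Rc}|\,ds<\infty$. With $\tau=t-l$ and $d=d_t(x,y)$,*

$$
\frac{e^{-d^2/\tau}}{C\,V_t(x,\sqrt\tau)}\le H(y,t;x,l)\le
\frac{C\exp\big(-d^2/(8e^{3K\tau}\tau)\big)}{\max\{V_t(x,\sqrt\tau),\,V_t(y,\sqrt\tau)\}} .
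$$

By (3) below, we may replace the radius by $\sqrt{\tau/8}$ and either volume by its value at time $l$. So Theorem 2 contains both of Zhu's bounds. Its constant is exponential in $\Lambda$, where his is doubly exponential.

We use three standard comparison results. The first two hold when $\mathrm{Rc}\ge-K$.

- **Bishop–Gromov.** $V_s(z,r')\le(r'/r)^ne^{\sqrt{nK}\,r'}V_s(z,r)$ for $0<r\le r'$.
- **Laplacian comparison.** For $\rho=d_s(x,\cdot)$, we have $\Delta\rho^2\le2n+2\sqrt{(n-1)K}\,\rho\le 3n+K\rho^2$ weakly.
- **Perelman [14, Lemma 8.3(a)].** Under Ricci flow, if $\mathrm{Rc}\le(n-1)K_0$ on $B_s(x,1)$, then $(\partial_s-\Delta)\rho\ge-(n-1)(1+\frac23K_0)$ outside that ball, in the barrier sense.

We also need the Ricci flow version of Hamilton's gradient estimate [11], due to Zhang [15] and Cao–Hamilton [2]. Huang [12] justifies the noncompact case when the Ricci curvature is bounded on compact time intervals. We include a proof that covers our hypotheses.

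**Lemma 3.** *In the setting of Theorem 2, let $0<u\le m$ solve the heat equation on $M\times[s_0,s_1]$. Then $w=\sqrt{\log(m/u)}$ satisfies $|\nabla w|^2\le 1/(4(s_1-s_0))$ at time $s_1$.*

*Proof.* Take $s_0=0$. Replacing $(u,m)$ by $(u+\delta,m+2\delta)$ and letting $\delta\to0$ at the end, we may assume that $w$ lies between two positive constants. Put $\Box=\partial_s-\Delta$ and $G=|\nabla w|^2$. Then $\Box w=(w^{-1}-2w)G$. Bochner's formula under Ricci flow gives, for some constant $B$,

$$
\Box G\le2\langle\nabla w,\nabla\Box w\rangle\le B\sqrt G\,|\nabla G|-4G^2 .
$$

Let $\eta=\chi(\rho/L)^2$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The metrics are uniformly equivalent, so the balls $B_s(x,1)$ lie in one compact set. Perelman's lemma therefore gives $\Box\eta\le O(1/L)$ as $L\to\infty$. Also $|\nabla\eta|^2/\eta=O(1/L^2)$.

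At a positive maximum of $F=s\eta G$, we may treat $\eta$ as smooth by Calabi's barrier trick. There $\eta\nabla G=-G\nabla\eta$, and

$$
0\le\frac{\Box F}{G}\le1+s\Big(\Box\eta+\frac{2|\nabla\eta|^2}{\eta}+B\sqrt G\,|\nabla\eta|\Big)-4F
\le 1+O(1/L)(1+\sqrt F)-4F .
$$

Letting $L\to\infty$ gives $4sG\le1$. ∎

*Proof of Theorem 2.* Shift time so that $l=0$, and fix $x$. Put

$$
v(z,s)=V_s(z,\sqrt s),\qquad q(z,s)=e^{-3Ks}d_s(x,z)^2,\qquad \xi=\sqrt{q/s}.
$$

Between any two times, distances change by a factor of at most $e^\Lambda$ and measures by at most $e^{n\Lambda}$. Bishop–Gromov then gives, for $r\le\sqrt T$ and all times $s,s'$,

$$
V_s(z,r)\le C\,V_s(z,e^{-\Lambda}r/3)\le C\,V_{s'}(z,r/3).
\tag{3}
$$

Applied with radii $\sqrt s$ and $\sqrt s+d_s(x,y)$, it also gives

$$
\Big|\log\frac{v(x,s)}{v(y,s)}\Big|\le ce^{cKT}\big(1+\xi(y,s)\big).
\tag{4}
$$

**Step 1: two test functions.** The function $q$ is locally Lipschitz in space-time. Laplacian comparison and $\partial_sd_s\le Kd_s$ give

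$$
(\partial_s+\Delta)q\le3n,\qquad |\nabla q|^2\le4q .
$$

The first inequality is meant weakly, for a.e. $s$, against compactly supported Lipschitz functions $\varphi\ge0$. For $b>0$ define

$$
h_1=(4s+b)^{-3n/4}e^{q/(4s+b)},\qquad h_2=(nt+3ns-q)_+^2 .
$$

The chain rule gives $(\partial_s+\Delta)h_1\le0$ and $(\partial_s+\Delta)h_2\ge0$ weakly. To justify it, test the inequality for $q$ against $\varphi\,|\partial h_i/\partial q|$.

Let $R$ be the scalar curvature. For a solution $u\ge0$ of the heat equation and a.e. $s$,

$$
\frac d{ds}\int uh\,d\mu_s=\int\big(u\,\partial_sh-\langle\nabla u,\nabla h\rangle\big)\,d\mu_s-\int Ruh\,d\mu_s ,
\tag{5}
$$

provided $h$ has compact support or $u$ is a Dirichlet solution extended by zero.

Let $0<\varepsilon<\sqrt t$. Choose $f\in C_c^\infty(B_0(x,\varepsilon))$ with $\int f\,d\mu_0=1$ and $0\le f\le2/V_0(x,\varepsilon)$. From now on let

$$
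u(y,s)=\int H(y,s;z,0)f(z)\,d\mu_0(z).
$$

The maximum principle for the Dirichlet approximations gives $u\le\sup f$. Apply (5) to these approximations with $h=h_1$, use $R\ge-nK$, and integrate in time. Taking $b$ equal to the final time $s$ and letting $\Omega\uparrow M$, we obtain

$$
\int_M u\,e^{\xi^2/5}\,d\mu_s\le5^{3n/4}e^{1+nKT}\le C\qquad(\varepsilon^2\le s\le t).
\tag{6}
$$

Next apply (5) to $H(\cdot,\cdot\,;x,0)$ with $h=h_2$, and use $R\le n|\mathrm{Rc}|$. We have $h_2(x,0)=(nt)^2$. At time $t$, the function $h_2$ is at most $16(nt)^2$ and vanishes where $\xi\ge2\sqrt n$. Hence

$$
\int_{\{\xi(\cdot,t)<2\sqrt n\}}H(z,t;x,0)\,d\mu_t(z)\ge \frac{e^{-n\Lambda}}{16}.
\tag{7}
$$

**Step 2: the upper bound.** We use the gradient estimate to bound a supremum by a smaller power of itself, an idea going back to [11]. Let

$$
A=\sup_{y\in M,\ 0<s\le t}v(x,s)\,u(y,s)<\infty .
$$

For $s\le\varepsilon^2$, the bound on $f$ and (3) give $v(x,s)u(y,s)\le C$.

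Now let $\varepsilon^2\le s\le t$. By (3), $u\le m:=CA/v(x,s)$ on $M\times[s/2,s]$. For $z\in B_s(y,\sqrt s)$, Lemma 3 gives $w(z)\le w(y)+1/\sqrt2$ at time $s$. Hence $w(z)^2\le\frac43w(y)^2+2$, that is,

$$
u(y,s)^{4/3}\le e^2m^{1/3}u(z,s).
$$

Write $\xi=\xi(y,s)$. On this ball $\xi(z,s)^2\ge\xi^2-2\xi$. Averaging over $z$ and using (6) yields

$$
u(y,s)\le\frac{CA^{1/4}e^{-\frac3{20}(\xi^2-2\xi)}}{v(x,s)^{1/4}\,v(y,s)^{3/4}}
\le\frac{CA^{1/4}e^{-\xi^2/8}}{\max\{v(x,s),v(y,s)\}} .
\tag{8}
$$

The second inequality uses (4). Since $\frac3{20}-\frac18=\frac1{40}$, the spare factor $e^{-\xi^2/40}$ absorbs the terms linear in $\xi$.

Thus $A\le\max\{C,CA^{1/4}\}$, so $A\le C$ independently of $\varepsilon$. Put $s=t$ in (8) and let $\varepsilon\to0$. Since $u(y,t)\to H(y,t;x,0)$, the upper bound follows.

**Step 3: the lower bound.** As in [3, 17], we propagate a lower bound from one point. By Step 2 and (3),

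$$
H(\cdot,\cdot\,;x,0)\le m:=C/v(x,t)\quad\text{on }M\times[t/2,t].
$$

Let $w=\sqrt{\log(m/H)}$ at time $t$. The set in (7) is the ball about $x$ of radius $2e^{3Kt/2}\sqrt{nt}$, and its volume is at most $Cv(x,t)$. So it contains a point $z$ with $w(z)^2\le\log C$. Lemma 3 gives

$$
w(y)\le w(z)+\sqrt{2n}\,e^{3KT/2}+\frac{d}{\sqrt{2t}} .
$$

Hence $w(y)^2\le\log C+d^2/t$, which is the lower bound. ∎

## References

1. R. Buzano, L. Yudowitz, *Gaussian upper bounds for the heat kernel on evolving manifolds*, J. London Math. Soc. (2023); arXiv:2007.07112.
2. X. Cao, R. S. Hamilton, *Differential Harnack estimates for time-dependent heat equations with potentials*, Geom. Funct. Anal. 19 (2009), 989–1000.
3. X. Cao, Q. S. Zhang, *The conjugate heat equation and ancient solutions of the Ricci flow*, Adv. Math. 228 (2011), 2891–2919.
4. A. Chau, L.-F. Tam, C. Yu, *Pseudolocality for the Ricci flow and applications*, Canad. J. Math. 63 (2011), 55–85.
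5. B. Chow et al., *The Ricci Flow: Techniques and Applications, Part III*, AMS, 2010.
6. T. Coulhon, A. Sikora, *Gaussian heat kernel upper bounds via the Phragmén–Lindelöf theorem*, Proc. London Math. Soc. 96 (2008), 507–544.
7. E. B. Davies, *Heat kernel bounds, conservation of probability and the Feller property*, J. Anal. Math. 58 (1992), 99–119.
8. M. P. Gaffney, *The conservation property of the heat equation on Riemannian manifolds*, Comm. Pure Appl. Math. 12 (1959), 1–11.
9. A. Grigor'yan, *Gaussian upper bounds for the heat kernel on arbitrary manifolds*, J. Differential Geom. 45 (1997), 33–52.
10. M. Hallgren, *Ricci flow with Ricci curvature and volume bounded below*, arXiv:2104.03386.
11. R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993), 113–126.
12. H. Huang, *Local derivative estimates for the heat equation coupled to the Ricci flow*, arXiv:1812.10296.
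13. M. Lemm, I. M. Sigal, J. Zhang, *Diffusion bounds for non-autonomous degenerate parabolic equations*, arXiv:2603.19540.
14. G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.
15. Q. S. Zhang, *Some gradient estimates for the heat equation on domains and for an equation by Perelman*, Int. Math. Res. Not. (2006).
16. Q. S. Zhang, *Heat kernel bounds, ancient κ solutions and the Poincaré conjecture*, arXiv:0812.2460.
17. M. Zhu, *Davies type estimate and the heat kernel bound under the Ricci flow*, Trans. Amer. Math. Soc. 368 (2016), 1663–1680. Statements and numbering here follow arXiv:1311.5950.
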